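# The tree builder random walk changes phase at rate 1/log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** At step $n$, the tree builder random walk attaches a leaf to its position with probability $p_n$ and then moves to a uniform neighbour. For $p_n=n^{-\gamma}$ it was conjectured to be transient when $\gamma<1/2$. We disprove this: the walk is recurrent for every $\gamma>0$, and the transition occurs when $p_n$ is of order $1/\log n$. For every $\gamma\in(0,1]$, the tree has the same local limit, height constant and diameter constant as the Barabási–Albert tree. The local limit holds for all monotone non-summable $p_n\to0$, even when the walk is transient.

## 1. Introduction

### The model

Let $T_0$ be a finite tree with root $o$, and let $X_0\in T_0$. The root carries a loop and counts as one of its own neighbours. Thus $\deg v$ is always one plus the number of children of $v$.

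Let $Z_n\sim\mathrm{Ber}(p_n)$ be independent. At time $n\ge1$, form $T_n$ from $T_{n-1}$ by attaching a leaf to $X_{n-1}$ if $Z_n=1$. Then let $X_n$ be a uniform neighbour of $X_{n-1}$ in $T_n$. Write $N_n=|T_n|$, and let $(\mathcal F_n)$ be the natural filtration.

The walk is *recurrent* if almost surely every vertex ever created is visited infinitely often. It is *transient* if $\operatorname{dist}(o,X_n)\to\infty$ almost surely.

### Previous results

For constant $p_n>0$ the walk has positive speed (Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro [9]), and the speed is analytic in the parameter [2]. The walk is also ballistic whenever $\inf p_n>0$ [10]. For $p_n\asymp n^{-\gamma}$, the best results I know of are the following.

- Engländer, Iacobelli and Ribeiro [8] proved recurrence for $\gamma>1/2$. For $\gamma\in(2/3,1]$ they showed that the degree distribution converges to $4/(d(d+1)(d+2))$.
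- Engländer, Iacobelli, Pete and Ribeiro [7] coupled the tree with the Barabási–Albert (BA) tree for $\gamma\in(2/3,1]$. This transfers its almost sure asymptotics, including Pittel's height constant [11].

It is conjectured in [8, Open questions] that the recurrence/transience transition is at $\gamma=1/2$, and exponential degree tails are predicted there for small $\gamma$. Problem 1.3 of [7] predicts transience and polynomial diameter for $\gamma<1/2$. Problem 1.2 of [7] predicts that the degree distribution and diameter remain those of the BA tree for $1/2<\gamma\le2/3$. The case $\gamma\le 1/2$ is also recorded as open in [5], which finds the transition for a biased, time-homogeneous variant.

### New results

All statements hold for every finite initial state.

**Theorem 1 (phase transition).**

(a) Suppose that for some $\Lambda\ge1$ we have $p_m\le\Lambda p_n$ for all large $n$ and all $m\ge n$, and that $\limsup p_n\log n<1/(250\Lambda)$. Then the walk is recurrent, and $\limsup \operatorname{height}(T_n)/\log n\le40\Lambda$ almost surely.

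(b) If $\liminf p_n\log n>c>6$, the walk is transient. Moreover, almost surely $\operatorname{dist}(o,X_n)\ge n^{1-6/c}$ for all large $n$.

The BA tree $G_m$ starts from a single vertex $G_1$. One obtains $G_{m+1}$ by attaching a leaf to $v$ with probability $\deg v/(2m-1)$. Let $\pi_m$ be the law of $G_m$ and $Q$ its transition kernel, on rooted trees up to isomorphism.

The *fringe* $F_v$ is the rooted tree formed by $v$ and its descendants. Put $c(T,t)=\#\{v\in T:F_v\cong t\}$. Writing $\bullet$ for the one-vertex tree, define $\varpi$ by
$$(2|t|+1)\,\varpi(t)=2\cdot\mathbf 1_{\{t=\bullet\}}+\sum_s\varpi(s)(2|s|-1)Q(s,t).\tag{1}$$
Trees of size $k$ get total mass $2/(4k^2-1)$, so $\varpi$ is a probability measure. It is the limiting fringe law of the BA tree, and its root has degree $d$ with probability $4/(d(d+1)(d+2))$ [12].

**Theorem 2 (local limit).** Suppose that $s_n=\sum_{m\le n}p_m\to\infty$ and
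$$\sum_{m\le n}\big(p_m^2+|p_{m+1}-p_m|\big)=o(s_n).\tag{2}$$
This holds for every non-summable $p_n\downarrow0$. Then almost surely $c(T_n,t)/N_n\to\varpi(t)$ for every $t$. In particular, the proportion of vertices of degree $d$ tends to $4/(d(d+1)(d+2))$.

Since $\varpi$ is a fringe distribution in the sense of Aldous, this implies local weak convergence to the same infinite tree as for the BA model ([1]; see [3, Lemma 3.4]).

**Theorem 3 (global shape).** Let $z_*=3.591\ldots$ solve $z\log z=1+z$. Suppose that $p_n$ is nonincreasing, $\sum p_n=\infty$ and $p_n\log n\to0$. Then almost surely, for every vertex $w$,
$$\frac{\operatorname{height}(T_n)}{\log N_n}\to\frac{z_*}2,\qquad \frac{\operatorname{diam}(T_n)}{\log N_n}\to z_*,\qquad \frac{\log\deg_{T_n}w}{\log N_n}\to\frac12 .$$

Theorem 1(a) applies to every sequence $p_n\asymp n^{-\gamma}$ with $\gamma>0$. It therefore disproves the conjecture of [8] and both predictions of [7, Problem 1.3]. For $p_n=n^{-\gamma}$, Theorems 2 and 3 apply to all $\gamma\in(0,1]$. They confirm the predicted degree distribution and diameter in [7, Problem 1.2], and they rule out exponential degree tails. The constants $1/250$ and $6$ are not optimised, and I do not determine a critical constant.

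### Method

The starting point is an idea of Banerjee, Bhamidi, Dey and Sakanaveeti [3]. They study preferential attachment based on out-of-date information, where the usual branching process embedding is unavailable. They treat the lag as an error term in a stochastic approximation for the fringe counts. These counts obey a triangular recursion, which in the linear case is (1).

Here the lag is that of the walker, whose position has not equilibrated to the current degrees. The approach of [7, 8] waits for the walk to mix, which restricts $\gamma$. We instead treat the lag as an error term. Unlike the delays in [3], it depends on the past, so we control it by solving a Poisson equation. This is a standard device in stochastic approximation with Markovian noise [4].

Section 2 does this for fringe counts. Sections 3 and 4 do it for a depth-weighted total degree, a version of the profile polynomial of [6]. The Poisson equation then has an explicit solution, and the relative error is of order $p_n\cdot\operatorname{height}(T_n)$. This explains the scale $1/\log n$. Section 5 proves transience by a separate argument.

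Throughout, $P_T$ is the transition operator of simple random walk on $T$.

## 2. The local limit

Assume the hypotheses of Theorem 2. Since $\sum p_m/(1+s_m)^2<\infty$, Kronecker's lemma shows that a martingale whose $m$-th increment has variance $O(p_m)$ is almost surely $o(s_n)$. In particular $N_n\sim s_n$.

Given $K$, let $R_v$ consist of $v$ together with those fringes of children of $v$ that have at most $K$ vertices.

**Lemma 4 (averaging).** Fix $K$. For each finite rooted tree $T$ and each $v\in T$, let $f_{T,v}$ be a function on $T$ that vanishes outside $R_v$ and satisfies $\sum_x\deg(x)f_{T,v}(x)=0$. Suppose these functions are uniformly bounded. Then almost surely
$$\sum_{m\le n}Z_m\sum_v f_{T_{m-1},v}(X_{m-1})=o(N_n).$$

*Proof.* For $x\in R_v\setminus\{v\}$, let $H_{T,v}(x)$ be the expected sum of $f_{T,v}$ along a simple random walk on $T$ started at $x$, before it hits $v$. Put $H_{T,v}=0$ elsewhere.

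Then $(I-P_T)H_{T,v}=f_{T,v}$ at every vertex other than $v$. Both sides have degree-weighted sum zero, so equality also holds at $v$.

The expected hitting times above are bounded in terms of $K$, and each $x$ lies in $R_v\setminus\{v\}$ for at most $K$ vertices $v$. Hence $H_T=\sum_vH_{T,v}$ is uniformly bounded.

Put $\eta_m=H_{T_m}(X_m)$ and $\phi_m=\sum_vf_{T_m,v}(X_m)$. Both are bounded, and
$$\mathbb E[\eta_m\mid\mathcal F_{m-1}]=\eta_{m-1}-\phi_{m-1}+O(p_m).$$
Therefore
$$Z_m\phi_{m-1}=(Z_m-p_m)\phi_{m-1}+p_m\big(\eta_m-\mathbb E[\eta_m\mid\mathcal F_{m-1}]\big)+p_m(\eta_{m-1}-\eta_m)+O(p_m^2).$$
The first two terms are martingale increments of variance $O(p_m)$. The last two sum to $o(s_n)$, by summation by parts and (2). ∎

**Lemma 5.** Let $E_n(t)$ be the number of vertices whose fringe has been isomorphic to $t$ at some time up to $n$. Almost surely, $E_n(t)\le(\pi_{|t|}(t)+o(1))N_n$.

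*Proof.* This is trivial for $t=\bullet$. Let $|t|=|s|+1$. If $F_v\cong s$ and $x\in F_v$, put
$$f_{T,v}(x)=\mathbf 1\{\text{attaching a leaf at $x$ turns $F_v$ into $t$}\}-Q(s,t).$$
Put $f_{T,v}(x)=0$ otherwise. Lemma 4 applies with $K=|s|$. It shows that the number of fringe transitions $s\to t$ equals $Q(s,t)$ times the number of transitions out of $s$, up to $o(N_n)$. Thus
$$E_n(t)\le\sum_sE_n(s)Q(s,t)+o(N_n),$$
and we conclude by induction on $|t|$. ∎

**Lemma 6.** For every $t$ and $\varepsilon>0$, the probability that $|c(G_m,t)-m\varpi(t)|>\varepsilon m$ decays exponentially in $m$.

*Proof.* Let $k=|t|$, and index row vectors and matrices by the trees with at most $k$ vertices. Let $e$ be the unit vector at $\bullet$, and put
$$L(s,s')=(2|s|-1)\big(Q(s,s')-\mathbf 1_{\{s=s'\}}\big).$$
Then (1) reads $2\varpi=2e+\varpi L$. The vector $c_m=c(G_m,\cdot)$ has bounded increments, with conditional mean $e+c_mL/(2m-1)$. So $y_m=c_m-(m-\frac12)\varpi$ satisfies
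$$y_{m+1}=y_m\Big(I+\frac L{2m-1}\Big)+\xi_{m+1},$$
where the $\xi_m$ are bounded martingale differences. For $m\ge k$ the matrices here are deterministic and substochastic. After iterating, each coordinate of $y_m$ is $O(1)$ plus a sum of at most $m$ uniformly bounded martingale differences. Azuma's inequality finishes the proof. ∎

The next lemma will show that vertices of large degree carry a negligible share of the edges.

**Lemma 7.** There are constants $\Gamma_K\to\infty$ and $C_K<\infty$ such that, for all $D>K$, almost surely
$$\frac{\Gamma_K}{N_n}\sum_{v\in T_n:\ \deg v\ge D}\deg v\le1+C_K\Big(\frac{D\,\#\{v\in T_n:\deg v\ge D\}}{N_n}+\frac1D+o(1)\Big)^{1/2}.$$

*Proof.* Constants $C$ in this proof depend only on $K$. Let $L$ now be the $K\times K$ matrix whose only nonzero entries are $L_{jj}=-(2j-1)$ and $L_{j,j+1}=2j-1$. Let $\beta$ solve $\beta=e_1+\beta L$, that is,
$$\beta_1=\tfrac12,\qquad 2j\beta_j=(2j-3)\beta_{j-1}.$$
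Then $j\beta_j\asymp j^{-1/2}$, so $\Gamma_K:=\sum_{j\le K}j\beta_j\to\infty$.

Use the inner product $\langle y,y'\rangle=\sum_j(2j-1)y_jy'_j$. With $a_j=(2j-1)y_j$, we have
$$\langle y,yL\rangle=-\sum a_j^2+\sum a_ja_{j-1}\le0.$$

For a vertex $v$ of degree $d$, let $b_j$ be the number of its children whose fringe has size $j\le K$. Put $y_v=b-d\beta$ and $V_v=\|y_v\|^2/d$, and note that $\|y_v\|\le Cd$.

Let $\zeta_v(x)$ and $\delta_v(x)$ be the changes in $y_v$ and $V_v$ when a leaf is attached at $x$. Both are bounded by $C$ and vanish outside $R_v$. A fringe of size $j$ has total degree $2j-1$. Hence $R_v$ has total degree at most $2Kd$, and
$$\sum_x\deg(x)\zeta_v(x)=d(e_1-\beta)+bL=y_vL.$$
Since $d$ cannot decrease,
$$\kappa_v:=\sum_x\deg(x)\delta_v(x)\le\frac{2\langle y_v,y_vL\rangle+Cd}{d}\le C.$$
Also $|\kappa_v|\le Cd$.

Call $v$ a *hub* if $\deg v\ge D$. Apply Lemma 4 with $f_{T,v}=\delta_v-(\kappa_v/d)\mathbf 1_{\{v\}}$ for hubs, and $f_{T,v}=0$ for other vertices. When a vertex first becomes a hub, it has $V_v\le CD$. Therefore, in $T_n$,
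$$\sum_{\text{hubs}}V_v\le CD\,\#\{\text{hubs}\}+CN_n/D+o(N_n).\tag{3}$$

A fringe of size at most $K$ contains no hub. So the fringes counted by the vectors $b$ of the hubs are all disjoint, and $\sum_{\text{hubs}}\sum_jjb_j\le N_n$. By Cauchy–Schwarz,
$$\Gamma_K\sum_{\text{hubs}}\deg v\le N_n+C\sum_{\text{hubs}}\|y_v\|\le N_n+C\Big(2N_n\sum_{\text{hubs}}V_v\Big)^{1/2}.$$
Now insert (3). ∎

**Proof of Theorem 2.** Fix an outcome on which $N_n\to\infty$ and Lemmas 5 and 7 hold for all parameters. By a diagonal argument, it suffices to work along a subsequence on which the following limits exist for all $D$ and $M$:
$$\nu_D=\lim\frac{\#\{v:\deg v\ge D\}}{N_n},\qquad \rho_D=\lim\frac1{N_n}\sum_{\deg v\ge D}\deg v,\qquad \ell_M=\lim\frac{\#\{v:|F_v|>M\}}{N_n}.$$

The sequence $\nu_D$ is nonincreasing and has sum at most $2$, so $D\nu_D\to0$. Letting $D\to\infty$ and then $K\to\infty$ in Lemma 7 gives $\rho_D\to0$.

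A vertex outside $T_0$ with $|F_v|>M$ once had a fringe of size exactly $M$. Degrees do not decrease, so Lemma 5 gives
$$\ell_M\le\nu_D+\mathbb P(\text{the root of $G_M$ has degree}<D).$$
The root degree of $G_M$ tends to infinity, because $\sum1/(2m-1)=\infty$. Hence $\ell_M\to0$.

Delete all vertices with $|F_v|>M$. What remains is a union of $J$ disjoint fringes $F^1,\dots,F^J$, each of size at most $M$. Their roots are children of deleted vertices, so
$$\limsup J/N_n\le\epsilon_M:=\inf_D(\rho_D+D\ell_M),$$
and $\epsilon_M\to0$.

Fix $t$ and $\varepsilon>0$, and take $M>M'\ge|t|$. Then $c(T_n,t)=\sum_ic(F^i,t)$. Call a tree $F$ *bad* if $\big|c(F,t)-|F|\varpi(t)\big|>\varepsilon|F|$. Split the pieces into those of size less than $M'$, the remaining bad ones, and the rest. Using Lemma 5 for the bad pieces gives
$$\limsup\Big|\frac{c(T_n,t)}{N_n}-\varpi(t)\Big|\le\ell_M+M'\epsilon_M+\sum_{m\ge M'}m\,\mathbb P(G_m\text{ is bad})+\varepsilon .$$
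Let $M\to\infty$, then $M'\to\infty$ using Lemma 6, and finally $\varepsilon\to0$.

Since $\varpi$ is a probability measure, the convergence also holds in total variation. This gives the statement on degrees. ∎

## 3. Recurrence

### Branches

Fix a time $n_0$, condition on $\mathcal F_{n_0}$, and fix $w\in T_{n_0}$. Choose a possibly empty set of components of $T_{n_0}-w$. For $n\ge n_0$, delete from $T_n$ these components and everything later attached to them. We call the remainder $S_n$ a *branch at $w$*.

In Sections 3 and 4 we write $|v|=\operatorname{dist}(w,v)$, and $v\wedge x$ is the last common vertex of the paths from $w$ to $v$ and to $x$. Degrees are always taken in $T_n$. Define
$$h_n=\max_{v\in S_n}|v|,\qquad d_n=\deg_{T_n}w,\qquad A_n=\sum_{m=n_0+1}^n\frac{p_m\mathbf 1_{\{X_{m-1}=w\}}}{d_{m-1}}.$$
For $z\ge1$, let $g(x)=z^{|x|}$ on the branch and $g(x)=0$ off it. Put
$$W_n=W_n(z)=\sum_{v\in S_n}\deg(v)z^{|v|},\qquad U_n(x)=\sum_{v\in S_n}\deg(v)z^{|v|}\,|v\wedge x| .$$
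Thus $0\le U_n\le h_nW_n$.

For fixed $v$, applying $P_{T_n}-I$ to $x\mapsto|v\wedge x|$ gives $(\mathbf 1_{\{x=w\}}-\mathbf 1_{\{x=v\}})/\deg x$. Summing over $v$ gives the Poisson equation
$$(P_{T_n}-I)U_n(x)=\frac{W_n}{d_n}\mathbf 1_{\{x=w\}}-g(x).\tag{4}$$
Attaching a leaf at $x$ has the effect
$$W\mapsto W+(1+z)g(x),\qquad U(x)\mapsto U(x)+(1+z)|x|g(x).\tag{5}$$

**Lemma 8.** Let $\mu_n\ge0$ be deterministic and nonincreasing, with $\mu_n\le\theta p_n$ for $n>n_0$. Put
$$M_n=e^{-\theta A_n}\big(W_n+\mu_{n+1}U_n(X_n)\big).$$
Then $\mathbb E[M_{n+1}\mid\mathcal F_n]\le M_n$ on the event
$$(1+z)\,p_{n+1}\big(1+\mu_{n+1}(h_n+1)\big)\le\mu_{n+1}.\tag{6}$$

*Proof.* Write $x=X_n$, $p=p_{n+1}$ and $\mu=\mu_{n+1}$. Apply (5) for the growth step, and then (4) on $T_{n+1}$ for the walk step:
$$\begin{aligned}&\mathbb E[W_{n+1}+\mu U_{n+1}(X_{n+1})\mid\mathcal F_n]-W_n-\mu U_n(x)\\&\qquad=g(x)\big[(1+z)p(1+\mu|x|)-\mu\big]+\mu\mathbf 1_{\{x=w\}}\mathbb E\Big[\frac{W_{n+1}}{d_{n+1}}\,\Big|\,\mathcal F_n\Big].\end{aligned}$$
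If $x=w$, the last expectation is at most $W_n/d_n+(1+z)p$. So under (6) the right side is at most
$$\mu\mathbf 1_{\{x=w\}}W_n/d_n\le\theta(A_{n+1}-A_n)W_n.$$
The claim follows because $A_{n+1}$ is $\mathcal F_n$-measurable, $1+a\le e^a$, and $\mu_{n+2}\le\mu$. ∎

**Lemma 9.**

(i) $e^{A_n/2}/d_n$ is a supermartingale.

(ii) $A_n-\log d_n$ is almost surely bounded.

(iii) Almost surely, if one vertex is visited infinitely often, then every vertex is.

*Proof.* (i) If $X_n=w$, then
$$\mathbb E[d_n/d_{n+1}\mid\mathcal F_n]=1-\frac{p_{n+1}}{d_n+1}\le e^{-p_{n+1}/(2d_n)}.$$
Otherwise neither $A_n$ nor $d_n$ changes.

(ii) The harmonic sum $\sum_{i=d_{n_0}}^{d_n-1}1/i$ minus $A_n$ is a martingale. Its variance is at most $\sum i^{-2}$, so it converges.

(iii) On the $k$-th departure from a vertex, its degree is at most a constant plus $k$. Since $\sum1/k=\infty$, the conditional Borel–Cantelli lemma shows that every neighbour of a vertex visited infinitely often is also visited infinitely often. ∎

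**Proof of Theorem 1(a).** If $\sum p_n<\infty$, the tree is eventually constant and the claims are clear. So assume $\sum p_n=\infty$, which gives $N_n\to\infty$ almost surely.

Take $z=2$, $\mu_n=6\sup_{m\ge n}p_m$ and $\theta=6\Lambda$. Then (6) holds whenever $\mu_{n+1}(h_n+1)\le1$. Since $6\cdot40<250$, for $n_0$ large and all $n\ge n_0$,
$$h_n\le40\Lambda\log n\quad\Longrightarrow\quad(6).\tag{7}$$
Take also $n_0\ge\max(N_0,2^{12})$, so that $d_n\le N_n\le2n$.

For each $w\in T_{n_0}$, consider the branch with $S_{n_0}=\{w\}$. These branches partition $T_n$. Let $\tau^w$ be the first time $n\ge n_0$ at which (6) fails for the branch at $w$.

The processes $M^w_{n\wedge\tau^w}$ and $e^{A^w_n/2}/d^w_n$ are nonnegative supermartingales. Their initial values are $\deg w$ and $1/\deg w$, and these sum over all $w$ to at most $6n_0$. By the maximal inequality, with probability at least $1-6n_0^{-0.05}$ all these processes stay below $n_0^{1.05}$ forever.

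On this event, for every $w$ and every finite $n\in[n_0,\tau^w]$,
$$2^{h_n}\le W_n\le n_0^{1.05}e^{6\Lambda A_n}\le n^{1.05}(2n^{2.05})^{12\Lambda}\le n^{27\Lambda}.$$
As $27/\log2<40$, (7) shows that (6) holds at time $n$. Hence every $\tau^w$ is infinite, and
$$\operatorname{height}(T_n)\le\operatorname{height}(T_{n_0})+40\Lambda\log n\qquad(n\ge n_0).$$

On the same event,
$$N_n\le\sum_wW^w_n\le n_0^{1.05}\sum_{w\in T_{n_0}}e^{6\Lambda A^w_n}.$$
So $A_n^w\to\infty$ for some $w$, and this $w$ is visited infinitely often. By Lemma 9(iii), so is every vertex. Letting $n_0\to\infty$ completes the proof. ∎

## 4. Height and diameter

Assume the hypotheses of Theorem 3 and fix any branch. Since $h_n\le2\operatorname{height}(T_n)$, Theorem 1(a) gives $p_{n+1}(h_n+1)\to0$ almost surely.

We use the following fact twice. Suppose a nonnegative adapted process almost surely satisfies the supermartingale inequality for all large $n$. Then it is almost surely bounded. To see this, start it at a fixed time $k$, stop it at the first later failure of the inequality, and let $k\to\infty$.

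**Step 1: upper bounds.** Let $\theta>1+z$ and $\mu_n=\theta p_n$. Then (6) holds eventually, so $W_n=O(e^{\theta A_n})$ by Lemma 8.

Applied to the branch $S_n=T_n$, this shows that $A_n\to\infty$. Given $w$ and $n_0$, the process $A_n$ does not depend on the choice of branch. Using $z_*^{h_n}\le W_n(z_*)$, we obtain for every branch
$$\limsup\frac{\log W_n(z)}{A_n}\le1+z,\qquad\limsup\frac{h_n}{A_n}\le\frac{1+z_*}{\log z_*}=z_*.\tag{8}$$

**Step 2: a reverse inequality.** Put
$$B_n=\sum_{m=n_0+1}^n\frac{p_m\,g(X_{m-1})}{W_{m-1}}.$$
We claim that $\liminf B_n/A_n\ge1$ almost surely.

Let $u_n=U_n/W_n$, which takes values in $[0,h_n]$. Since $u_n(x)\le|x|$, (5) shows that attaching a leaf at $x$ does not decrease $u_n(x)$. So by (4), with $x=X_n$,
$$\mathbb E[u_{n+1}(X_{n+1})\mid\mathcal F_n]\ge u_n(x)+(1-p_{n+1})\frac{\mathbf 1_{\{x=w\}}}{d_n}-\frac{g(x)}{W_n}.$$

Define
$$Y_n=1-p_{n+1}u_n(X_n),\qquad C_n=\sum_{m=n_0}^{n-1}(p_{m+1}-p_{m+2})(h_m+1).$$
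Let $a,b,c$ be the increments of $A,B,C$ from time $n$ to time $n+1$. They are $\mathcal F_n$-measurable.

Fix $\varepsilon\in(0,1)$. On the event $p_{n+1}(h_n+1)\le\varepsilon$, both $Y_n$ and $Y_{n+1}$ lie in $[1-\varepsilon,1]$, and
$$\mathbb E[Y_{n+1}\mid\mathcal F_n]\le Y_n-(1-\varepsilon)a+b+c\le Y_n\exp\Big(-(1-\varepsilon)a+\frac{b+c}{1-\varepsilon}\Big).$$
Hence $Y_n^+\exp\big((1-\varepsilon)A_n-(B_n+C_n)/(1-\varepsilon)\big)$ is almost surely bounded. Since $Y_n\to1$,
$$(1-\varepsilon)^2A_n\le B_n+C_n+O(1).$$
For each fixed $k$ and all $n\ge k$, we have $C_n\le C_k+p_{k+1}(h_n+1)$. So $C_n=o(A_n)$ by (8), and the claim follows.

**Step 3: growth of $W_n$.** Call $z\ge1$ *good* if $z^{h_n}/W_n(z)\to0$ almost surely. By (5),
$$\log\frac{W_n}{W_{n_0}}=\sum_{m=n_0+1}^nZ_m\log\Big(1+(1+z)\frac{g(X_{m-1})}{W_{m-1}}\Big).$$
The variables $Z_mg(X_{m-1})/W_{m-1}$ lie in $[0,1]$, and their conditional means sum to $B_n\to\infty$. By the martingale strong law, their sum is asymptotic to $B_n$. So for good $z$ we have $\log W_n\sim(1+z)B_n$. With Steps 1 and 2, this gives
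$$\frac{\log W_n(z)}{A_n}\to1+z.\tag{9}$$

The value $z=1$ is good, since $W_n\ge d_n\to\infty$ by Lemma 9(ii).

Suppose $z$ is good, $z'\ge z$, and $z_*\log z'<1+z$. Then $z'$ is good, by (8), (9) and the inequality $W_n(z')\ge W_n(z)$. The function $1+z-z_*\log z$ is continuous and strictly positive on $[1,z_*)$. So the interval of good values starting at $1$ cannot end before $z_*$, and (9) holds for every $z\in[1,z_*)$.

**Step 4: conclusion.** For $1\le z<z'<z_*$ we have $W_n(z')\le(z'/z)^{h_n}W_n(z)$. By (9),
$$\liminf\frac{h_n}{A_n}\ge\frac{z'-z}{\log(z'/z)}\ge z.$$
Together with (8), this gives $h_n\sim z_*A_n$.

For the branch $S_n=T_n$ we have $W_n(1)=2N_n-1$. Thus (9) and Lemma 9(ii) give $\log N_n\sim2A_n\sim2\log d_n$, for every $w$. Consequently every branch satisfies $h_n\sim\frac{z_*}2\log N_n$.

Taking $w=o$ and $S_n=T_n$ gives the height. The diameter is at most twice the height. It is at least the sum of the heights of two branches started from distinct single vertices of $T_{n_0}$. This proves Theorem 3. ∎

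## 5. Transience

In this section, depth and ancestors refer to the root $o$. Fix $n_1<n_2$ and $p\in(0,1]$ such that $p_m\ge p$ for $n_1<m\le n_2$.

Start the process at a time $n\in[n_1,n_2]$, from a finite tree and a vertex $v$ of depth at least $j\ge1$ and degree at least $d$. Consider the probability that the walk avoids the $j$-th ancestor of $v$ up to time $n_2$. Let $r(j,d)$ be the infimum of this probability over all such starting times and states. It is nondecreasing in both arguments. Put $r_j=r(j,1)$ and $q=r_1$.

Every step goes to a child with probability at least $p/2$. Hence $q\ge(p/2)^{n_2-n_1}>0$. The next lemma improves this to a bound independent of the time horizon.

**Lemma 10.** We have $\log(1/q)\le6+5.6/p$. Also $1-r_{j+1}\le15/(p^2j)$ for all $j\ge1$.

*Proof.* Let $a$ be the $j$-th ancestor of $v$. Project the walk onto the path from $a$ to $v$. However the tree grows, the depth of this projection is a martingale while it lies strictly between the endpoints. So, from the parent of $v$, the walk hits $a$ before $v$ with probability at most $1/j$.

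We derive three inequalities by conditioning on the first step and using the strong Markov property. They also use the fact that degrees never decrease.

First, the walk steps to a child with probability at least $p/2$. Hence
$$r_j\ge\tfrac p2\,r_{j+1}+(1-\tfrac p2)(1-\tfrac1j)\,r_j,$$
which gives
$$r_{j+1}\le\Big(1+\frac2{pj}\Big)r_j.\tag{10}$$

Second, whether or not a leaf is added at the first step, the walk hits $a$ before returning to $v$ with probability at most $1/(jd)$. Hence
$$r(j,d)\ge\Big(1-\frac1{jd}\Big)\big(p\,r(j,d+1)+(1-p)\,r(j,d)\big).$$
For $j\ge2$ this gives
$$r(j,d+1)\le\Big(1+\frac1{p(jd-1)}\Big)r(j,d).\tag{11}$$

Third, from a child of $v$, the walk fails to return to $v$ by time $n_2$ with probability at least $q$. So for $d\ge2$, the number $r=r(j,d)$ satisfies
$$r\ge(1-\tfrac1d)\big(q+(1-q)r\big)+\tfrac1d(1-\tfrac1j)\,r,$$
which gives
$$\frac1{r(j,d)}\le1+\frac1{j(d-1)q}.\tag{12}$$

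Let $f=\log(1/q)<\infty$. Apply (11) and (12) with $j+1$ in place of $j$, going up to the degree $d=1+\lceil1/q\rceil$. This yields
$$\log\frac1{r_{j+1}}\le\frac1{pj}\sum_{i=1}^{d-1}\frac1i+\frac1{j+1}\le\frac{3+f}{pj}.\tag{13}$$
Now take $\ell=\lceil2/p\rceil$. By (10) and (13),
$$f\le\sum_{j=1}^{\ell}\log\Big(1+\frac\ell j\Big)+\frac{3+f}2=\log\binom{2\ell}{\ell}+\frac{3+f}2.$$
Thus $f\le3+2\ell\log4\le6+5.6/p$. Substituting this into (13) gives the second claim. ∎

**Lemma 11.** For an integer $h\ge1$, let $\sigma$ be the first time $n\ge n_1$ at which $X_n$ has depth at least $h$. Then
$$\mathbb E[(\sigma\wedge n_2)-n_1]\le\frac{5h}{pq}.$$

*Proof.* Consider the steps taken at times in $(n_1,\sigma\wedge n_2]$, and let $J$ of them go to a child. Call such a step *final* if the walk does not return by time $n_2$ to the vertex it has just left.

Each step to a child is final with conditional probability at least $q$. Final steps end at strictly increasing depths, all at most $h$. Hence $q\,\mathbb EJ\le h$.

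At most $J+h$ steps decrease the depth. A step from the root goes to a child with probability at least $p/2$, so the expected number of steps along the loop is at most $(2/p)\mathbb EJ$. The expected total is therefore at most $(2+2/p)h/q+h\le5h/(pq)$. ∎

**Proof of Theorem 1(b).** Put $\alpha=1-6/c>0$. For large $k$, take
$$n_1=2^k,\qquad n_2=2^{k+2},\qquad p=\frac c{\log n_2},\qquad h=2\lceil n_2^{\alpha}\rceil.$$
Lemma 10 gives $1/q\le e^6n_2^{5.6/c}$. By Lemma 11 and Markov's inequality,
$$\mathbb P(\sigma>2^{k+1})=O\big(k\,2^{-0.4k/c}\big).$$

Suppose $\sigma\le2^{k+1}$. To reach depth less than $h/2$ between times $\sigma$ and $n_2$, the walk must visit the $(h/2+1)$-th ancestor of $X_\sigma$. By Lemma 10, this has conditional probability at most
$$\frac{30}{p^2h}=O(k^22^{-\alpha k}).$$

Both bounds are summable in $k$. So almost surely, for all large $k$ and all $n\in[2^{k+1},2^{k+2}]$, we have $\operatorname{dist}(o,X_n)\ge h/2\ge n^\alpha$. ∎
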